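\documentclass[reprint,amssymb,amsmath,aps,prapplied,longbibliography]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Nex}{N_\mathrm{ex}}

\begin{document}

\title{An idler-recycling kinetic inductance traveling-wave amplifier with the lowest noise allowed by material loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present the theory of a kinetic inductance traveling-wave amplifier (KIT) that adds less noise to frequency-multiplexed tones than any single-pass amplifier with the same cold loss and pump strength. The signal crosses a short pumped line once, while the idler recirculates. For a loss rate $\kappa$ and a parametric coupling rate $g$, we prove that no single-pass line has a high-gain excess noise below $\kappa/(2g-\kappa)$, and that this floor binds every linear network over a wide continuous band. On tones spaced by $1/T$, idler recycling lowers the excess noise to about $(\kappa/3g)\sqrt{\kappa T}$ when $\kappa T\ll1$. We give the exact value and prove that, in the limit of high gain and many tones, no linear network does better. A cascaded version accepts irregularly placed channels of finite width. At the pump strength of the KIT of Malnou \textit{et al.}, with an assumed loss tangent of $9\times10^{-5}$ and tones 50 MHz apart, the excess noise falls 6.9 times below the single-pass floor. All results are analytical.
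\end{abstract}

\maketitle

\section{INTRODUCTION}

How close to the quantum limit can an amplifier come when it is made of a lossy material and must read many resonators at once? A phase-preserving amplifier of power gain $G$ adds, referred to its input,
\begin{equation}
N_\mathrm{add}=\tfrac12(1-1/G)+\Nex
\label{eq:Nadd}
\end{equation}
quanta of noise, where the excess noise $\Nex$ cannot be negative \cite{caves}. Kinetic inductance traveling-wave amplifiers (KITs) \cite{eom} have the bandwidth and power handling that multiplexed readout needs. With a three-wave mixing (3WM) KIT, Malnou \textit{et al.} \cite{malnou} measured a system-added noise of $3.1\pm0.6$ quanta and estimated $\Nex=0.77\pm0.40$. Howe \textit{et al.} \cite{howe} have since reported a system noise of 1.1 quanta. In Josephson lines, the Floquet-mode design \cite{peng} suppresses leakage into sidebands and has reached $92.1\pm7.6\%$ of the ideal quantum efficiency \cite{wang}.

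When sidebands and heating are removed, the loss along the line remains. Its noise is well understood in uniform lines \cite{crouch,houde,yuan}, and the usual remedies are a better dielectric or a stronger coupling. Optimizing the circuit at fixed material quality is also an old problem. It was solved at a single frequency for varactor amplifiers, whose idler is best loaded by its own loss alone \cite{kurokawa,penfield}. To our knowledge, the optimum has not been determined for an amplifier that must serve many frequencies simultaneously.

In this article we determine that optimum for a comb of readout tones and give a KIT that reaches it. The idler is returned to the input of the line, a geometry that we borrow from singly resonant optical parametric devices \cite{harris}. The excess noise then scales as the power $3/2$ of the loss tangent, whereas it is at best linear in every single-pass design, including those above. This is a theoretical improvement of the intrinsic noise. We report no measurement or simulation, and we claim no record in system-added noise. The improvement requires giving up gain between the readout channels, and we prove that over a wide continuous band none is possible.

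\section{THEORY AND DESIGN}
\label{sec:theory}

A dc-biased KIT amplifies because a pump at $\omega_p=\omega_s+\omega_i$ modulates its inductance with a relative amplitude $\delta_L$. Per unit of transit time, signal and idler couple at the rate \cite{malnou}
\begin{equation}
g=\tfrac14\delta_L\sqrt{\omega_s\omega_i}.
\label{eq:g}
\end{equation}
The critical current limits $\delta_L$, and hence $g$, whatever the layout (see appendix \ref{app:g}). The material also imposes an energy decay rate $\kappa=\omega\tan\delta$. We assume $0<\kappa<2g$.

We call \textit{admissible} any stable, linear, phase-preserving network whose modes all decay at a rate of at least $\kappa$ and whose pair-creation couplings have a norm of at most $g$ (see appendix \ref{app:model}). It may contain any number of lines, resonators, idlers, frequency converters, nonreciprocal elements and feedback paths. Losses and unused ports are cold. In the designs below, the pumped line is phase matched and has the same $\kappa$, $g$ and group velocity throughout the signal and idler bands.

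Consider first a \textit{single-pass} line, in which all waves travel forward. Whatever its taper, phase mismatch and sidebands, at each frequency it obeys
\begin{equation}
\Nex\ge\nu_\infty\left(1-\frac1G\right),\qquad
\nu_\infty=\frac{\kappa}{2g-\kappa},
\label{eq:floor}
\end{equation}
see appendix \ref{app:single}. The constant $\nu_\infty$ is the known high-gain noise of an ideal uniform line \cite{crouch,houde}. It arises because the signal is exposed to loss for a time of order $1/g$ before the gain sets in. Equation \ref{eq:floor} is the value to beat.

A set of tones spaced by $1/T$ in frequency has an envelope of period $T$. The idler generated during one period can therefore amplify the signal during the following ones, until it is absorbed. To exploit this, we place diplexers at both ends of a KIT of transit time $\tau$, and we connect their idler ports through a passive return path. With $c=\cosh g\tau$, the gain is
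\begin{equation}
G=e^{-\kappa\tau}|A|^2,\qquad A=\frac{c-\Phi}{1-c\Phi},
\label{eq:gain}
\end{equation}
where $\Phi(\omega)$ is the idler's round-trip transmission without parametric coupling (see appendix \ref{app:stage}).

For a regular comb, the return path is a delay $T-\tau$ made of the same lossy line, with a weak attenuation that sets the gain. We choose $\tau$ such that
\begin{equation}
\cosh g\tau=e^{\kappa T/2},
\label{eq:tau}
\end{equation}
and we assume that this gives $\tau\le T$, which means roughly $T\ge\kappa/g^2$. The amplifier is stable for any nonzero attenuation. As the attenuation vanishes, the gain diverges on every tone, and the excess noise of every tone tends to
\begin{equation}
\nu_T=\kappa\int_0^\tau e^{\kappa(\tau-t)}\frac{\sinh^2gt}{\sinh^2g\tau}\,dt<\nu_\infty,
\label{eq:nuT}
\end{equation}
see appendix \ref{app:ring}. When $\kappa T\ll1$, we have $g\tau\simeq\sqrt{\kappa T}$ and
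\begin{equation}
\nu_T\simeq\frac{\kappa\tau}{3}\simeq\frac{\kappa}{3g}\sqrt{\kappa T}.
\label{eq:small}
\end{equation}
The idler is eventually absorbed in the loop. The vacuum noise of that absorption supplies the half quantum that would otherwise enter through the idler port. Only the loss seen by the signal produces excess noise, and the signal now crosses a much shorter line.

Real channels have a finite width and need not lie on a grid. Take any finite set of channels of width $b$ (in hertz) whose centers are at least $1/T$ apart, and let $\gamma=\max(\pi b,\kappa/2)$. In place of Eq.~\ref{eq:tau}, suppose that $\tau$ satisfies $e^{\kappa\tau}<4$ and
\begin{equation}
\tanh^2g\tau\ge\Gamma(T+\tau),\qquad \Gamma=\gamma+\frac{\pi^2b^2}{\gamma}.
\label{eq:cond}
\end{equation}
Then a return path with at most one lossy resonator per channel gives $G\ge4e^{-\kappa\tau}$ across all channels. A cascade of such stages reaches any desired gain with
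\begin{equation}
\Nex\le\frac{7\kappa\tau\,e^{\kappa\tau}}{3(4-e^{\kappa\tau})}
\label{eq:cascade}
\end{equation}
at every frequency of every channel, see appendix \ref{app:arbitrary}. This bound does not depend on the number of channels. For $\Gamma\ll\min(1/T,g^2T)$ and the smallest allowed $\tau$, it becomes $(7\kappa/9g)\sqrt{\Gamma T}$. For narrow tones this is $1.65$ times Eq.~\ref{eq:small}, so irregular placement costs little.

\section{PROPOSED REALIZATION}
\label{sec:real}

The line of Ref.~\cite{malnou} operates at $\delta_L\simeq7\times10^{-3}$ and $\omega_p\simeq2\pi\times9$ GHz, so we take $g=5\times10^7$ s$^{-1}$. Its distributed loss was not measured apart from that of the package. For illustration we assume $\kappa=2.5\times10^6$ s$^{-1}$, or $\tan\delta\simeq9\times10^{-5}$. This is close to the $6\times10^{-5}$ found for coplanar capacitors on silicon \cite{wang}. The single-pass floor is then $\nu_\infty=0.0256$.

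For tones 50 MHz apart, Eqs.~\ref{eq:tau} and \ref{eq:nuT} give $\tau=4.5$ ns and $\nu_T=0.0037$. A single-pass line would need a loss tangent almost seven times smaller to match this value. The pumped section is about 2 cm long and the return path about 8 cm, compared with 33 cm for the original device. The advantage survives at finite gain: at 20 dB, Eq.~\ref{eq:stagebound} gives $\Nex\le0.0042$, with gain peaks about 90 kHz wide. Denser combs benefit less, see appendix \ref{app:compare}.

For irregular channels at least 50 MHz apart and 400 kHz wide, $\tau=5.2$ ns satisfies Eq.~\ref{eq:cond}. Four stages then give more than 23 dB of gain with $\Nex\le0.0103$.

The signal band lies on one side of $\omega_p/2$ and the idler band on the other, so a diplexer can separate them. Diplexers have already been integrated with Josephson and kinetic inductance lines \cite{denney,kitdiplexer}. We treat them as ideal junctions that also inject and remove the pump. In a real device, their loss on the signal path must be added to our figures.

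\section{NOISE PERFORMANCE}
\label{sec:noise}

Could another architecture do better? We answer with three lower bounds that hold for every admissible amplifier. An overbar denotes a uniform average over the frequencies in use.

First, over a continuous band of width $B$ (in hertz),
\begin{equation}
\max_\omega\left(\Nex+\frac{\nu_\infty}{G}\right)\ge
\nu_\infty\left[1-2\left(\frac{g}{2B}\right)^{2/3}\right],
\label{eq:band}
\end{equation}
see appendix \ref{app:single}. The bracket exceeds $0.84$ for $B=1$ GHz and our value of $g$. The uniform KIT is therefore asymptotically optimal if the whole band must be amplified.

Second, on $M$ tones regularly spaced by $1/T$, with $B=M/T$ and $\tau$ given by Eq.~\ref{eq:tau},
\begin{equation}
\overline{\Nex+\nu_T/G}\ge\nu_T-\kappa\left(\tfrac12+\nu_T\right)\sqrt{\tau/B},
\label{eq:comb}
\end{equation}
see appendix \ref{app:comb}. The last term vanishes as $M\to\infty$. Together with Eq.~\ref{eq:nuT}, this is our main result: \textit{in the limit of high gain and many tones, the minimum excess noise over all admissible amplifiers is exactly $\nu_T$, and the idler-recycling KIT attains it}. In particular, no bank of resonant amplifiers made of the same material does better in this limit.

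Third, let each of these tones be widened into a channel of width $b\le\min(1/T,g^2T)$. Then
\begin{equation}
\overline{\Nex+\nu_\infty/G}\ge\frac{2\kappa}{9g}\sqrt{bT}-o(1)
\label{eq:width}
\end{equation}
as $M\to\infty$, with an error independent of the amplifier (see appendix \ref{app:width}). Compare Eqs.~\ref{eq:comb} and \ref{eq:width} with Eq.~\ref{eq:cascade}, for many regular channels at high gain and $\Gamma\ll\min(1/T,g^2T)$. The cascade is optimal to within a factor of nine, and the best possible excess noise is of order $(\kappa/g)\sqrt{T\max(b,\kappa)}$.

Three limitations matter in practice. The excess noise enters the system-added noise as $\Nex/\eta_1$, where $\eta_1$ is the transmission to the amplifier \cite{malnou}, and we do not improve $\eta_1$. The excess noise estimated in Ref.~\cite{malnou} is also far above our illustrative $\nu_\infty$, so its other causes must be removed before recycling pays off. Finally, the loop must be cold. A thermal occupancy $\bar n$ of the material adds $(1+2\nu_T)\bar n$ to Eq.~\ref{eq:nuT}, but only $2\nu_\infty\bar n$ to a uniform line with a cold idler port (see appendix \ref{app:ring}). In the 50 MHz example, recycling wins for $\bar n\lesssim0.02$, that is, below about 55 mK.

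\section{CONCLUSION}

For multiplexed readout, the noise floor of single-pass traveling-wave amplifiers can be lowered without a better material or a stronger pump. Recycling the idler reduces the excess noise from $\kappa/(2g-\kappa)$ to $\nu_T\simeq(\kappa/3g)\sqrt{\kappa T}$, which is the minimum for a wide comb at high gain. The scaling persists for irregularly placed tones. The exact optimum for channels of finite width, or for unequal signal and idler loss, remains open, as does the saturation behavior of the recycling KIT.

\appendix

\section{LINEAR THEORY OF A LOSSY AMPLIFIER}

\subsection{Network equations}
\label{app:model}

We work in the rotating-wave approximation. The vector $z=(a_s,a_i^\dagger)$ collects the annihilation operators of all signal-type modes and the creation operators of all idler-type modes. Frequency conversion couples modes of the same type, and pair creation couples modes of opposite types. Sidebands count as separate modes. In the rotating frame,
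\begin{equation}
\begin{aligned}
\dot z&=\left(-iH+Q-\tfrac12K-\tfrac12\Lambda\Lambda^\dagger\right)z\\
&\quad+\Lambda z_\mathrm{in}+K^{1/2}z_\mathrm{loss},\\
z_\mathrm{out}&=z_\mathrm{in}-\Lambda^\dagger z,\qquad
Q=\begin{pmatrix}0&C\\C^\dagger&0\end{pmatrix}.
\end{aligned}
\label{eq:net}
\end{equation}
Here $H=H^\dagger$, $K$ and $\Lambda$ are block diagonal in the two types. Admissibility means stability, $K\ge\kappa$, and $\|C\|\le g$ in operator norm.

A unit vector $e$ of signal type selects the output port. For a time dependence $e^{-i\omega t}$, solving Eqs.~\ref{eq:net} gives
\begin{equation}
e^\dagger z_\mathrm{out}=w^\dagger z_\mathrm{in}+y^\dagger K^{1/2}z_\mathrm{loss},
\label{eq:out}
\end{equation}
where $w=e+\Lambda^\dagger y$ and
\begin{equation}
i\omega y=\left(iH+Q-\tfrac12K\right)y-\tfrac12\Lambda(e+w).
\label{eq:adj}
\end{equation}
This is the adjoint-network method of noise analysis \cite{rohrer}. If $w_0$ is the component of $w$ on the signal input, then $G=|w_0|^2$. From now on we divide $e$, $w$ and $y$ by $w_0$, so that $w_0=1$ and $\|e\|^2=1/G$. We write their blocks as $y=(\alpha,\beta)$ and $w=(w_s,w_i)$.

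\subsection{Coupling rate}
\label{app:g}

In a reciprocal circuit, the flux in inductor $L_l$ is $\sum_m\sqrt{\hbar\omega_mL_l/2}\,O_{lm}(a_m+a_m^\dagger)$, where the mode patterns form the orthonormal columns of $O$. Modulate $L_l$ by the fraction $\delta_l\cos(\omega_pt+\phi_l)$, with $|\delta_l|\le\delta_L$. To first order and up to a global phase, the resonant terms of the inductive energy give
\begin{equation}
C_{mn}=\tfrac14\sqrt{\omega_m\omega_n}\sum_lO_{lm}\delta_le^{-i\phi_l}O_{ln}.
\end{equation}
Hence $\|C\|$ is bounded by Eq.~\ref{eq:g}, evaluated at the highest signal and idler frequencies.

\subsection{Photon balance}

We superpose solutions of Eq.~\ref{eq:adj} with coefficients $F(\omega)e^{i\omega t}$, which turns $i\omega$ into $d/dt$. The input component of $w(t)$ is then the waveform $f(t)$ with spectrum $F$, so $\|w_s\|^2\ge|f|^2$. Let $E_s=\|\alpha\|^2$, $E_i=\|\beta\|^2$ and $X=2\,\mathrm{Re}\,\alpha^\dagger C\beta$. Using $\Lambda^\dagger y=w-e$, we obtain
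\begin{equation}
\begin{aligned}
\dot E_s&=X-\alpha^\dagger K\alpha-\|w_s\|^2+\|e\|^2,\\
\dot E_i&=X-\beta^\dagger K\beta-\|w_i\|^2,\\
|X|&\le2g\sqrt{E_sE_i}.
\end{aligned}
\label{eq:balance}
\end{equation}
These relations also hold when the network contains lines. With the position $x$ measured in transit time, the adjoint field of a line obeys $\partial_ty=\partial_xy+(iH+Q-K/2)y$. Integration over $x$ gives the same bulk terms, and the boundary fluxes cancel at lossless internal junctions. An attenuator is a junction to an unused port.

At a single frequency, $E_s$ and $E_i$ are constant. The squared coefficients in Eq.~\ref{eq:out} therefore sum to $X+1/G$ over signal-type sources and to $X$ over idler-type sources. Every source other than the input carries half a quantum, so $N_\mathrm{add}=(2X+1/G-1)/2$. Thus
\begin{equation}
\Nex=X-1+\frac1G=\alpha^\dagger K\alpha+\|w_s\|^2-1.
\label{eq:NexX}
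\end{equation}

\subsection{Weighted balance}

All our lower bounds follow from one storage-function inequality, in the sense of Ref.~\cite{willems}. Let $p(t)$ and $q(t)$ be bounded, nonnegative and piecewise smooth, with only downward jumps. Define $U=\kappa p-\dot p$, $V=\kappa q-\dot q$ and $\mu=p+q-1$, and suppose that
\begin{equation}
U\ge0,\qquad V\ge0,\qquad UV\ge g^2\mu^2.
\label{eq:weights}
\end{equation}
Then $\mu X\le2\sqrt{UVE_sE_i}\le UE_s+VE_i$, and Eqs.~\ref{eq:balance} give
\begin{equation}
\frac{d}{dt}(pE_s+qE_i)\le X+p\|e\|^2-p|f|^2.
\label{eq:storage}
\end{equation}
The jumps only lower $pE_s+qE_i$.

Let $\langle\cdot\rangle$ be the integral over all time if $f$ is a band-limited wave packet. If $f$ is a sum of comb tones and $p,q$ have period $T$, let it be the mean over a period. We normalize $\langle|f|^2\rangle=1$. In both cases there are no boundary terms, so $\langle X\rangle+(1+\nu)\langle\|e\|^2\rangle\ge\langle p|f|^2\rangle$ whenever $p\le1+\nu$ for a constant $\nu$. Parseval's identity and Eq.~\ref{eq:NexX} turn this into
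\begin{equation}
\left[\Nex+\nu/G\right]_F\ge\langle p|f|^2\rangle-1,
\label{eq:master}
\end{equation}
where $[\cdot]_F$ is the frequency average with weight $|F|^2$. The right-hand side does not depend on the amplifier.

\section{COUPLED-MODE THEORY OF THE IDLER-RECYCLING KIT}

\subsection{Gain and noise of one stage}
\label{app:stage}

For a suitable pump phase, a line of transit time $t$ multiplies $(a_s,a_i^\dagger)$ by
\begin{equation}
e^{(i\omega-\kappa/2)t}\begin{pmatrix}\cosh gt&\sinh gt\\\sinh gt&\cosh gt\end{pmatrix}.
\end{equation}
Let $s=\sinh g\tau$. The loop is stable if $|c\Phi|$ is bounded by a constant below 1 for $\mathrm{Im}\,\omega\ge0$. Summing over round trips, a unit idler at the end of the line contributes $\rho=s\Phi/(1-c\Phi)$ to the signal output. A unit signal injected a time $t$ before the end therefore contributes, up to a phase,
\begin{equation}
\begin{aligned}
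u(t)&=e^{-\kappa t/2}(\cosh gt+\rho\sinh gt)\\
&=e^{-\kappa t/2}\,[\sinh g(\tau-t)+A\sinh gt]/s,
\end{aligned}
\end{equation}
with $A=c+\rho s$. Setting $t=\tau$ gives Eq.~\ref{eq:gain}. The pumped line is the only signal-type noise source, so Eq.~\ref{eq:NexX} gives
\begin{equation}
\Nex=\frac{\kappa}{s^2}\int_0^\tau e^{\kappa(\tau-t)}
\left|\sinh gt+\frac{\sinh g(\tau-t)}{A}\right|^2dt.
\label{eq:stage}
\end{equation}
By convexity, $\sinh gt\le st/\tau$ on $[0,\tau]$. Hence
\begin{equation}
\Nex\le\tfrac13\kappa\tau e^{\kappa\tau}\left(1+|A|^{-1}+|A|^{-2}\right).
\label{eq:stagebound}
\end{equation}

\subsection{Regular comb}
\label{app:ring}

Let the attenuator have amplitude transmission $r<1$, and set the loop phase to zero at one tone $\omega_1$. By Eq.~\ref{eq:tau}, $\Phi=(r/c)e^{i(\omega-\omega_1)T}$, so the loop is stable. On every tone $A=(c-r/c)/(1-r)$, which diverges as $r\to1$. Equation \ref{eq:stage} then tends to $\nu_T=\nu(\tau)$, where
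\begin{equation}
\nu(x)=\kappa\int_0^xe^{\kappa t}\left[\frac{\sinh g(x-t)}{\sinh gx}\right]^2dt.
\label{eq:nux}
\end{equation}
The bracket equals $\cosh gt-\coth gx\sinh gt$. It increases with $x$ toward $e^{-gt}$, so $\nu(x)$ increases strictly toward $\nu_\infty$. This proves Eq.~\ref{eq:nuT}.

A thermal source adds $\bar n$ times its squared coefficient. As $r\to1$ the attenuator's coefficient vanishes. The material then carries the weight $\nu_T$ at the signal frequency and the entire weight $X=1+\nu_T$ at the idler frequency. In a long uniform line, both weights equal $\kappa\int_0^\infty e^{(\kappa-2g)t}dt=\nu_\infty$. This gives the thermal terms of Sec.~\ref{sec:noise}.

\subsection{Arbitrary channels}
\label{app:arbitrary}

Let the $M$ channel centers $\omega_j$ be at least $2\pi/T$ apart. We use three classical results.

(i) The mean-value theorem of Montgomery and Vaughan \cite{mv} states that, for all complex $x_j$,
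\begin{equation}
\int_0^\tau\Big|\sum_jx_je^{i\omega_jt}\Big|^2dt\le(\tau+T)\sum_j|x_j|^2.
\end{equation}

(ii) Given $|\zeta_j|=1$, form the matrix with entries $P_{jj}=T$ and $P_{jk}=i(1-\zeta_j\zeta_k^*)/(\omega_j-\omega_k)$. If $P$ is positive semidefinite, the boundary Nevanlinna--Pick theorem \cite{sarason} provides a Blaschke product $R$ of the upper half plane, of degree at most $M$, with $R(\omega_j)=\zeta_j$ and $|R'(\omega_j)|\le T$.

(iii) Let $\Psi$ be analytic with $|\Psi|<1$ in the upper half plane, and analytic at $\omega_j$ with $\Psi(\omega_j)=1$. Julia's lemma \cite{caratheodory} states that, for $\mathrm{Im}\,\Omega>0$,
\begin{equation}
\frac{|1-\Psi(\Omega)|^2}{1-|\Psi(\Omega)|^2}\le|\Psi'(\omega_j)|\frac{|\Omega-\omega_j|^2}{2\,\mathrm{Im}\,\Omega}.
\end{equation}

We choose $\zeta_j=e^{-i\omega_j\tau}$. Then $P_{jk}=(T+\tau)\delta_{jk}-\int_0^\tau e^{-i(\omega_j-\omega_k)t}dt$, which is positive semidefinite by (i). With $R$ from (ii), the function $\Psi(\Omega)=e^{i\Omega\tau}R(\Omega)$ satisfies $\Psi(\omega_j)=1$ and $|\Psi'(\omega_j)|\le T+\tau$.

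Each factor of $R$ is the response of one all-pass resonator. We give these resonators the internal decay rate $2\gamma\ge\kappa$, which changes their response to $R(\omega+i\gamma)$. Adding an attenuator of transmission $e^{-(\gamma-\kappa/2)\tau}/c$, we obtain
\begin{equation}
\Phi(\omega)=\Psi(\omega+i\gamma)/c.
\end{equation}
The loop is stable because $|c\Phi|\le e^{-\gamma\tau}$.

Inside a channel, $|\omega-\omega_j|\le\pi b$. Write $\Psi=\Psi(\omega+i\gamma)$ and $h=\Gamma(T+\tau)/2$. By (iii), $|1-\Psi|^2\le h(1-|\Psi|^2)$. Since $1-|\Psi|^2\le2|1-\Psi|$, we also have $|1-\Psi|\le2h$. Using $s^2\ge\tanh^2g\tau$,
\begin{equation}
\begin{aligned}
|A|^2&=1+\tanh^2g\tau\;\frac{s^2+1-|\Psi|^2}{|1-\Psi|^2}\\
&\ge\left(1+\frac{\tanh^2g\tau}{2h}\right)^2\ge4,
\end{aligned}
\end{equation}
where the last step is Eq.~\ref{eq:cond}. Each stage thus has a gain $G_1\ge4e^{-\kappa\tau}$ and, by Eq.~\ref{eq:stagebound}, an excess noise $N_1\le\frac{7}{12}\kappa\tau e^{\kappa\tau}$. The excess noise of the cascade is at most $N_1\sum_{n\ge0}G_1^{-n}$, which gives Eq.~\ref{eq:cascade}.

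\section{NOISE BOUNDS}

\subsection{Single-pass line and continuous band}
\label{app:single}

Take $p=1$ and $q=0$ for $t\ge0$. For $t<0$, take
\begin{equation}
q=\frac{g\nu_\infty}{\kappa}\left(1-e^{\kappa t}\right),\qquad p=1+\nu_\infty-q.
\end{equation}
Because $\kappa(1+\nu_\infty)=2g\nu_\infty$, both weights are nonnegative, and $U=V=g\nu_\infty=g\mu$ for $t<0$. For $t>0$ we have $U=\kappa$ and $V=\mu=0$. Equations \ref{eq:weights} therefore hold.

In a single-pass line at fixed frequency, let $t\in[-\ell,0]$ be the position in transit time, running from the output back to the input. The adjoint field obeys $\dot y=(iH+Q-K/2)y$, with coefficients that may depend on $t$. Equations \ref{eq:balance} and \ref{eq:storage} hold without their port terms, with $E_s(-\ell)=1/G$, $E_i(-\ell)=0$ and $E_s(0)\ge1$. Integration gives $\int X\,dt\ge(1+\nu_\infty)(1-1/G)$. Here Eq.~\ref{eq:NexX} reads $\Nex=\int X\,dt-1+1/G$, and Eq.~\ref{eq:floor} follows.

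For a general network, let $|F|$ be the half cosine that vanishes at the band edges. Then $|f|^2$ is a probability density with standard deviation $\sigma=1/(2B)$, and we place its mean at $-\Delta$. For $t<0$, $p-1\ge\nu_\infty(1-g|t|)$. By Cantelli's inequality, the weight of $t\ge0$ is at most $\sigma^2/(\sigma^2+\Delta^2)$. Hence
\begin{equation}
\langle p|f|^2\rangle-1\ge\nu_\infty\left[1-\frac{\sigma^2}{\sigma^2+\Delta^2}-g\sqrt{\sigma^2+\Delta^2}\right].
\end{equation}
If $g\sigma\le1$, we choose $\sigma^2+\Delta^2=(\sigma^2/g)^{2/3}$, and Eq.~\ref{eq:master} gives Eq.~\ref{eq:band}. Otherwise the right-hand side of Eq.~\ref{eq:band} is negative and there is nothing to prove.

\subsection{Weights on finite windows}
\label{app:windows}

Take any locally finite family of disjoint time windows. Outside them, set $\mu=V=0$. Inside each one, let $x$ be the time since it opened, and set
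\begin{equation}
\begin{aligned}
\mu&=\frac{\kappa}{2g}[1+\nu(x)]\tanh gx,\\
V&=\frac{\kappa}{2}[1+\nu(x)]\tanh^2gx.
\end{aligned}
\end{equation}
Then define
\begin{equation}
q(t)=\int_t^\infty e^{-\kappa(t'-t)}V(t')\,dt',\qquad p=1+\mu-q.
\label{eq:pq}
\end{equation}
The weight $q$ is continuous, bounded and nonnegative, and $\kappa q-\dot q=V$ as required. Differentiating Eq.~\ref{eq:nux} gives $\nu'=\kappa(1+\nu)-2g\nu\coth gx$, so inside a window
\begin{equation}
\dot\mu=\kappa\mu-\kappa\nu+\tfrac12\kappa(1+\nu)(1-\tanh^2gx).
\end{equation}
It follows that
\begin{equation}
U=\kappa(1+\mu)-\dot\mu-V=\tfrac12\kappa[1+\nu(x)]
\label{eq:U}
\end{equation}
inside, while $U=\kappa$ outside. Thus $UV=g^2\mu^2$ everywhere.

The only jumps of $p$ are downward, at the ends of the windows. Since $U\ge0$, the function $pe^{-\kappa t}$ is nonincreasing. It tends to zero, so $p\ge0$. All the conditions of Eq.~\ref{eq:master} are met, and $p\le1+\mu\le1+\nu_\infty$.

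\subsection{Regular comb}
\label{app:comb}

We use the windows $[nT,nT+\tau)$, with $\tau$ from Eq.~\ref{eq:tau}, so that $p$ and $q$ are periodic. We first show that $p(\tau^-)=1+\nu_T$. On $[0,\tau)$, let $u=e^{-\kappa t/2}\sinh gt$ and $v=e^{-\kappa t/2}\cosh gt$. Then $Uu^2=Vv^2=g\mu uv$, and therefore
\begin{equation}
\frac{d}{dt}(pu^2+qv^2)=2guv=\frac{d(u^2)}{dt}+\kappa u^2.
\end{equation}
Between windows $\dot q=\kappa q$, so $q(0)=q(\tau)e^{\kappa(T-\tau)}$. By Eq.~\ref{eq:tau} this equals $q(\tau)v(\tau)^2$. The $q$ terms thus cancel upon integration over $[0,\tau)$, leaving
\begin{equation}
p(\tau^-)=1+\frac{\kappa}{u(\tau)^2}\int_0^\tau u^2dt=1+\nu_T.
\end{equation}

This is also the supremum of $p$. Outside the windows, $p\le1$. If $p$ exceeded $1+\nu_T$ inside one, Eq.~\ref{eq:U} and $\nu(x)\le\nu_T$ would keep $\dot p=\kappa p-U$ positive until the window's end, which contradicts the value just found.

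Consequently $\dot p\le\lambda=\kappa(\frac12+\nu_T)$ inside the windows, while $\dot p=-\kappa q\le0$ outside. For $\tau-T\le t<\tau$ we obtain
\begin{equation}
1+\nu_T-p(t)\le\lambda\min(\tau,\tau-t).
\label{eq:deficit}
\end{equation}

Now take $f=M^{-1/2}\sum_je^{i\omega_j(t-t_0)}$, with $t_0=\tau-\Delta$ and $\Delta=\frac12\sqrt{\tau/B}\le T/2$. Then $|f|^2$ is the Fej\'er kernel centered at $t_0$. By its symmetry, the interval $|t-t_0|<\Delta$ contributes at most $\lambda\Delta$ to the weighted mean of Eq.~\ref{eq:deficit}. The rest of the period has a weight of at most
\begin{equation}
\frac2T\int_\Delta^{T/2}\frac{dt}{M\sin^2(\pi t/T)}\le\frac{2}{\pi^2B\Delta},
\end{equation}
and there the left-hand side of Eq.~\ref{eq:deficit} is at most $\lambda\tau$. Hence
\begin{equation}
\langle p|f|^2\rangle-1\ge\nu_T-\left(\frac12+\frac{4}{\pi^2}\right)\lambda\sqrt{\frac{\tau}{B}}.
\end{equation}
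The numerical factor is below 1, so Eq.~\ref{eq:master} gives Eq.~\ref{eq:comb}.

\subsection{Channels of finite width}
\label{app:width}

Let $\varphi(t)=\sqrt b\,\sin(\pi bt)/(\pi bt)$ and $m_n=T\varphi(nT)^2\le bT$. The Fourier transform of $\varphi^2$ vanishes at frequencies of magnitude $b$ or more, and that of $\varphi^4$ is nonnegative. Poisson summation therefore gives
\begin{equation}
\sum_nm_n=1,\qquad\sum_nm_n^2\ge T\!\int\varphi^4dt=\tfrac23bT.
\end{equation}
It follows that $\sum_nm_n^{3/2}\ge\frac23\sqrt{bT}$.

We use windows that end at the times $nT$ and last $\theta_n/g$, with $\theta_n=\sqrt{m_n}$. They are disjoint because $b\le g^2T$. The waveform
\begin{equation}
f(t)=\varphi(t+\Delta)\,M^{-1/2}\sum_je^{i\omega_j(t+\Delta)}
\end{equation}
has a flat power spectrum on the channels. As $M\to\infty$, $|f|^2$ concentrates into the masses $m_n$ at the points $nT-\Delta$, where $p$ is continuous for $0<\Delta<T$. Letting then $\Delta\to0$, the right-hand side of Eq.~\ref{eq:master} tends to $S=\sum_nm_n[p(nT^-)-1]$.

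Let $J_n=(\kappa/2g)[1+\nu(\theta_n/g)]$. At the end of window $n$, $\mu=J_n\tanh\theta_n$. The integral of $V$ over that window is at most $J_n(\theta_n-\tanh\theta_n)$. By Eq.~\ref{eq:pq}, it contributes to $q(kT)$ only for $k<n$, and these points have a total mass of at most $1-m_n$. Therefore
\begin{equation}
\begin{aligned}
S&\ge\sum_nJ_n\big[m_n\tanh\theta_n-(1-m_n)(\theta_n-\tanh\theta_n)\big]\\
&\ge\sum_nJ_n\left(m_n\theta_n-\tfrac13\theta_n^3\right)
\ge\frac{\kappa}{3g}\sum_nm_n^{3/2}.
\end{aligned}
\end{equation}
This is at least $(2\kappa/9g)\sqrt{bT}$, which proves Eq.~\ref{eq:width}.

\section{PERFORMANCE COMPARISON}
\label{app:compare}

Table \ref{tab:compare} evaluates Eqs.~\ref{eq:floor}, \ref{eq:nuT} and \ref{eq:cascade} for the parameters of Sec.~\ref{sec:real}. The first row is the best possible value for a uniform, tapered or Floquet-mode line in the forward-wave description, so the ratios hold for any number of tones. Optimality against all admissible networks is exact only as $M\to\infty$. For a span of 1 GHz, Eq.~\ref{eq:comb} places the three comb entries within a factor of four of the optimum.

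\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\hline\hline
\textbf{design} & \textbf{spacing} & $\tau$ & $\Nex$ & $\nu_\infty/\Nex$\\
 & [MHz] & [ns] & [quanta] & \\
\hline
any single pass & any & any & $\ge0.0256$ & $\le1$\\
recycling, comb & 2 & 24.7 & 0.0174 & 1.5\\
recycling, comb & 10 & 10.2 & 0.0083 & 3.1\\
recycling, comb & 50 & 4.5 & 0.0037 & 6.9\\
recycling, cascade & $\ge50$ & 5.2 & $\le0.0103$ & $\ge2.4$\\
\hline
\end{tabular}
\caption{Calculated high-gain excess noise for $g=5\times10^7$ s$^{-1}$ and an assumed $\kappa=2.5\times10^6$ s$^{-1}$. The last row is for irregular channels 400 kHz wide, with $\tau$ given per stage.}
\label{tab:compare}
\end{table}

\end{document}
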